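# Sharp restricted isometry thresholds for hierarchical hard thresholding pursuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a restricted isometry constant the hierarchical hard thresholding pursuit (HiHTP) can tolerate. With unit step size, HiHTP robustly recovers every $(s,\sigma)$-sparse vector if $\delta_{3s,3\sigma}<2-\sqrt2$. With step size $2/3$, the lower-order condition $\delta_{2s,2\sigma}<1/2$ suffices. Both constants are optimal, and no rule for choosing step sizes improves either of them in general. The results are new also for the ordinary hard thresholding pursuit, for which the best known conditions were $\delta_{3s}<1/\sqrt3$ and $\delta_{2s}<1/\sqrt7$. The proofs rest on a potential that combines the residual with the signal energy missed by the current support. One of our worst-case instances also shows that the published condition $\delta_{3s,2\sigma}<1/\sqrt3$ for HiHTP is not sufficient as stated, and we give valid replacements.

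## I. Introduction

Compressed sensing asks for the reconstruction of a structured vector $x\in\mathbb C^d$ from data
$$y=Ax+e\in\mathbb C^m,$$
where $A$ is known and $e$ is noise. Thresholding algorithms are among the cheapest methods for this task. Their guarantees typically require a restricted isometry constant of $A$ to lie below some number [1]. It is rarely known whether that number reflects the algorithm or only its analysis. In this work we answer this question for the hard thresholding pursuit (HTP) of Foucart [2] and for its hierarchical version HiHTP, due to Roth, Kliesch, Flinth, Wunder and Eisert [3].

### A. Problem formulation

**Definition 1.** Split the $d=Nn$ coordinates into $N$ blocks of length $n$. A support is *$(s,\sigma)$-sparse* if it meets at most $s$ blocks and has at most $\sigma$ elements in each. A vector is $(s,\sigma)$-sparse if its support is.

Such signals model, for example, a few active users with sparse channels in a communication network [3], [4]. Ordinary sparsity is the case $N=s=1$. We seek the largest bound on the hierarchical restricted isometry (HiRIP) constants under which HiHTP recovers all $(s,\sigma)$-sparse vectors.

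### B. Contributions of this work

The table compares the previous sufficient conditions for HTP with ours. The order is the number of signal supports in whose union the isometry is required.

| Order | Step size | Previous bound | This work | Obstruction |
|---|---|---|---|---|
| 3 | $1$ | $1/\sqrt3\approx0.577$ [2] | $2-\sqrt2\approx0.586$ | $2-\sqrt2$ |
| 2 | tuned | $1/\sqrt7\approx0.378$ [5] | $1/2$ | $1/2$ |
| 2 | $1$ | $1/\sqrt7\approx0.378$ [5] | $0.43$ | $1/2$ for $\sigma=1$ |

Our guarantees hold for ordinary sparsity, for $(s,\sigma)$-sparsity and for arbitrary hierarchies, and they allow for noise. The numerical gain in the first row is small, but it is the largest possible one. It cannot be increased by adaptive step sizes or by assuming the isometry at a higher order.

We also correct the main theorem of Ref. [3]. It asserts recovery under $\delta_{3s,2\sigma}<1/\sqrt3$, whereas its proof needs $\delta_{3s,3\sigma}<1/\sqrt3$. We exhibit a matrix with $\delta_{3s,2\sigma}\le0.53$ on which HiHTP fails.

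### C. Related work

The condition $\delta_{3s}<1/\sqrt3$ goes back to Ref. [2]. Ref. [3] adapted the argument to hierarchical supports in the framework of model-based compressed sensing [6], [7], and the survey [4] reports the same constant. To our knowledge it has not been improved for HTP. A recent analysis of a generalized pursuit [8] works under a stronger condition.

Zhao and Luo [9] proved that $\delta_{3s}<(\sqrt5-1)/2\approx0.618$ suffices for iterative hard thresholding, which has no least-squares step. They also raised the question of optimal constants for thresholding algorithms. Our lower bound shows that their result does not extend to HTP.

At order two, Ref. [2] and Jain, Tewari and Dhillon [10] obtained $\delta_{2s}<1/3$ for HTP, and Xie [5] obtained $\delta_{2s}<1/\sqrt7$. Ref. [10] reaches $\delta_{2s}<0.499$ with a different algorithm, which exchanges one index per iteration and also requires $\delta_2<0.002$. For ordinary sparsity, $\ell_1$-minimization tolerates $\delta_{2s}<1/\sqrt2$ [11]. Our optimality statements concern HTP and HiHTP only.

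Two ingredients of our proofs are standard: the comparison of the selected support with the true one [2], and the descent estimate for the residual [2], [10]. Adding quadratic inequalities with tuned multipliers is familiar from performance estimation [12]. The potential, the resulting thresholds and the worst-case instances are the contribution of this work.

### D. Notation

The Euclidean and spectral norms are both written $\|\cdot\|$. For an index set $U$, $z_U$ is the restriction of $z$ to $U$, and $z\rfloor_U$ is that restriction padded with zeros. The matrix $A_U$ consists of the columns of $A$ indexed by $U$. The family of $(s,\sigma)$-sparse supports is $\mathcal M$.

## II. The algorithm: HiHTP

The thresholding operator $L_{s,\sigma}(u)$ returns a set $U\in\mathcal M$ that maximizes $\|u_U\|$, with ties broken arbitrarily. It is computed by keeping the $\sigma$ largest entries of every block and then the $s$ largest truncated blocks [3].

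**Algorithm 1 (HiHTP with step sizes $\mu_k>0$).** Set $x^0=0$ and $\Omega^0=\emptyset$. For $k=0,1,\dots$ compute

1. $\Omega^{k+1}=L_{s,\sigma}\big(x^k+\mu_kA^*(y-Ax^k)\big)$,
2. $x^{k+1}=\arg\min\{\|y-Az\|:\ \operatorname{supp}z\subset\Omega^{k+1}\}$.

The algorithm of Ref. [3] is the case $\mu_k=1$. A different constant step size does not change the cost of an iteration.

## III. Analytical results

**Definition 2 (HiRIP).** The constant $\delta_{s,\sigma}$ is the maximum of $\|\mathrm{Id}-A_U^*A_U\|$ over all $(s,\sigma)$-sparse supports $U$. The constant $\delta^{(r)}$ is the maximum of the same quantity over all unions $U$ of $r$ members of $\mathcal M$.

A union of $r$ members of $\mathcal M$ is $(rs,r\sigma)$-sparse and has at most $rs\sigma$ elements. Hence
$$\delta^{(r)}\le\min\{\delta_{rs,r\sigma},\,\delta_{rs\sigma}\},\tag{1}$$
where a single subscript denotes the ordinary restricted isometry constant.

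In the following three statements, $x\in\mathbb C^{Nn}$ is $(s,\sigma)$-sparse, $e\in\mathbb C^m$ is arbitrary and $y=Ax+e$.

**Theorem 1 (Recovery guarantee, order three).** *Suppose that*
$$\gamma:=2-\sqrt2-\delta^{(3)}>0,$$
*which holds in particular if $\delta_{3s,3\sigma}<2-\sqrt2$. Then HiHTP with $\mu_k=1$ satisfies, for all $k\ge0$,*
$$\|x^k-x\|\le4\Big(1-\frac{7\gamma}{8}\Big)^{k/2}\|x\|+\frac7\gamma\|e\|.$$

**Theorem 2 (Recovery guarantee, order two).** *Suppose that*
$$\gamma:=\tfrac12-\delta^{(2)}>0,$$
*which holds in particular if $\delta_{2s,2\sigma}<1/2$. Then HiHTP with $\mu_k=2/3$ satisfies, for all $k\ge0$,*
$$\|x^k-x\|\le3\Big(1-\frac{\gamma}{3}\Big)^{k/2}\|x\|+\frac5\gamma\|e\|.$$

A hypothesis of order two also suffices for the unit step size, at the price of a smaller constant.

**Proposition 3 (Unit step size, order two).** *If $\delta:=\delta^{(2)}\le0.43$, then HiHTP with $\mu_k=1$ satisfies*
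$$\|x^k-x\|\le\rho^k\|x\|+\frac{5}{1-\rho}\|e\|,\qquad \rho=\frac{\delta\,(1+\sqrt{1+\delta^2})}{\sqrt{1-\delta^2}}<1 .$$

The proofs are given in Appendix A. For $e=0$, recovery is exact after finitely many steps. Indeed, once $\|x^k-x\|$ is smaller than every non-zero $|x_i|$, the set $\Omega^k$ contains $\operatorname{supp}x$, and the least-squares step returns $x$.

The classical argument bounds the losses in the two steps of an iteration separately and shows that the error contracts. For Theorem 1 we instead track
$$V_k=\big(\tfrac32\sqrt2-2\big)\,\|y-Ax^k\|^2+\big(13-9\sqrt2\big)\,\|x_{\operatorname{supp}x\setminus\Omega^k}\|^2 .$$
Neither term is required to decrease on its own. We have not optimized the convergence rates. For small $\delta^{(3)}$, the classical estimate [2], [3] gives the faster one.

#### a) Gaussian measurements

**Corollary 4.** *Let $A$ have independent $\mathcal N(0,1/m)$ entries, let $0<\epsilon<1$, and put $H=s\ln(\mathrm eN/s)+s\sigma\ln(\mathrm en/\sigma)$. With probability at least $1-\epsilon$, Theorem 1 applies if*
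$$m\ge15\big(\sqrt{3s\sigma}+\sqrt{6H+2\ln(2/\epsilon)}\big)^2 .$$
*With the same probability, Theorem 2 applies if*
$$m\ge20\big(\sqrt{2s\sigma}+\sqrt{4H+2\ln(2/\epsilon)}\big)^2 .$$

*Proof.* For fixed $U$, all singular values of $A_U$ lie within $(\sqrt{|U|}+t)/\sqrt m$ of $1$ with probability at least $1-2\mathrm e^{-t^2/2}$ [1, Thm. 9.26]. The family $\mathcal M$ has at most $\mathrm e^H$ maximal members. A union bound therefore gives, with probability at least $1-\epsilon$,
$$\delta^{(r)}\le(1+\theta)^2-1,\qquad \theta=\frac{\sqrt{rs\sigma}+\sqrt{2rH+2\ln(2/\epsilon)}}{\sqrt m}.$$
The right-hand side of the inequality is below $0.584$ for $\theta^2\le1/15$ and below $0.498$ for $\theta^2\le1/20$. ∎

#### b) Kronecker product measurements

Let $B$ have $N$ columns and $C$ have $n$ columns. Ref. [3] proves that $\delta_{s,\sigma}(B\otimes C)\le(1+\delta_s(B))(1+\delta_\sigma(C))-1$. Together with (1), this gives the following.

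**Corollary 5.** *For $A=B\otimes C$, Theorem 1 applies if $(1+\delta_{3s}(B))(1+\delta_{3\sigma}(C))<3-\sqrt2$. Theorem 2 applies if $(1+\delta_{2s}(B))(1+\delta_{2\sigma}(C))<3/2$.*

## IV. Optimality of the thresholds

**Theorem 6 (Worst-case instances).** *Let $N>s$, $n>\sigma$ and $\epsilon>0$. In each of the following cases there are a real matrix $A$ obeying the stated bound and an $(s,\sigma)$-sparse vector $x$ such that HiHTP with $y=Ax$ has $\|x^k-x\|\ge1$ for all $k$, however ties are broken.*

- *(a) $\max\{s,\sigma\}\ge3$, $\ \|A^*A-\mathrm{Id}\|\le2-\sqrt2+\epsilon$, and the step sizes are arbitrary.*
- *(b) $s\ge2$, $\sigma=1$, $n\ge3$, $\ \delta_{N,2}\le\frac12+\epsilon$, and the step sizes are arbitrary.*
- *(c) $\max\{s,\sigma\}\ge2$, $\ \|A^*A-\mathrm{Id}\|\le\frac12+\epsilon$, and $\mu_k=2/3$.*

In (a) and (b) the step sizes may depend on the data and on the previous iterates. The bound in (a) controls the isometry constants of every order, so Theorem 1 is optimal. By (c), Theorem 2 is optimal for its step size, including for ordinary sparsity. By (b), no other step-size rule improves Theorem 2 for all $(s,\sigma)$.

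*Proof.* Each instance consists of a small core on which the iteration is trapped, and one large entry that steers the first iteration into the trap.

*The common construction.* Let $B$ be a real matrix with columns $1,\dots,j$ and Gram matrix $G=B^*B$. Let $\xi\in\mathbb R^j$ have $\xi_j=0$, and let $0<\eta\le1/2$. On the coordinates $0,1,\dots,j$, set
$$A=\begin{pmatrix}1&\eta\,\mathbf e_j^{T}\\0&B\end{pmatrix},\qquad x=\begin{pmatrix}1/\eta\\ \xi\end{pmatrix},$$
where $\mathbf e_j$ is the $j$-th unit vector. Extend $A$ by the identity on all other coordinates. Then $A^*A$ differs from $1\oplus G\oplus\mathrm{Id}$ by at most $\eta+\eta^2$ in norm.

We call the argument of $L_{s,\sigma}$ the *proxy*. On the coordinates $0,\dots,j$, the first proxy is
$$\mu_0\,(1/\eta,\ G\xi+\mathbf e_j).\tag{2}$$
Suppose that $\Omega^k$ contains $0$. The first row of $A$ is then fitted exactly. The core part $\zeta$ of $x^k$ minimizes $\|B(\xi-\zeta)\|$ over the selected core coordinates, and the next proxy is
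$$\big(1/\eta-\eta\zeta_j,\ \ \zeta+\mu_kG(\xi-\zeta)\big).\tag{3}$$
In all three cases we will have $0\le\zeta_j\le\sqrt2$, so the first entry of (3) exceeds $1$.

For (a) and (c), put $r=\max\{s,\sigma\}$. Choose $r+1$ coordinates, all in one block if $r=\sigma$, and in distinct blocks otherwise. Identify $j+1$ of them with $0,\dots,j$. Set $x_i=2$ on the remaining $r-j$ and $x_i=0$ elsewhere.

The proxy always vanishes outside these $r+1$ coordinates. Any $r$ of them form a member of $\mathcal M$, but all $r+1$ do not. So when their proxy entries are non-zero, thresholding discards exactly one entry of smallest modulus. The $r-j$ extra coordinates have proxy value $2\mu_0$ in the first step, and value $2$ afterwards as long as they are selected.

*Case (a).* Take $2-\sqrt2<\delta<1$, $\xi=(1,1,0)$ and $B=G^{1/2}$, where
$$G=\begin{pmatrix}1+\delta/2&-\delta/2&\delta/\sqrt2\\-\delta/2&1+\delta/2&\delta/\sqrt2\\ \delta/\sqrt2&\delta/\sqrt2&1\end{pmatrix}.$$
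The vectors $(1,-1,0)$ and $(1,1,\pm\sqrt2)$ are eigenvectors of $G$, with eigenvalues $1+\delta$ and $1\pm\delta$. Hence $\|A^*A-\mathrm{Id}\|\le\delta+\eta+\eta^2$, which meets the stated bound for suitable $\delta$ and $\eta$.

The proxy (2) equals $\mu_0(1/\eta,\,1,\,1,\,1+\sqrt2\delta)$, so coordinate $1$ or $2$ is discarded. Suppose that coordinate $2$ is discarded at some step; the other case is symmetric. The normal equations on $\{1,3\}$ give
$$\zeta_1=\frac{2(1-\delta)}{2-\delta},\qquad\zeta_3=\frac{\sqrt2\,\delta}{2-\delta},\qquad G(\xi-\zeta)=\big(0,\,(1+\delta)\zeta_1,\,0\big).$$
We have $0<\zeta_1<1$. The inequality $\zeta_3>\zeta_1$ is equivalent to $\delta>2-\sqrt2$.

Whatever $\mu_k$ is, every entry of (3) other than those at coordinates $1$ and $2$ therefore exceeds $\zeta_1$, and so do the extra entries. Thus coordinate $1$ or $2$ is discarded again. By induction, every iterate misses one of the entries $x_1=x_2=1$.

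*Case (c).* Take $\frac12<\delta<1$, $\xi=(1,0)$ and $G=\begin{pmatrix}1&\delta\\ \delta&1\end{pmatrix}$. Again $\|A^*A-\mathrm{Id}\|\le\delta+\eta+\eta^2$.

The proxy (2) equals $\mu_0(1/\eta,\,1,\,1+\delta)$, so coordinate $1$ is discarded. Then $\zeta=(0,\delta)$, and the core part of (3) is $\big(\frac23(1-\delta^2),\,\delta\big)$. For $\delta>1/2$ its first entry is the smaller one. Hence coordinate $1$ is discarded in every step.

*Case (b).* Take $0<\alpha<1$, $\xi=(1,0,0)$ and
$$B=\begin{pmatrix}\alpha&1/2&1/2\\0&\sqrt3/2&-\sqrt3/2\end{pmatrix},\qquad G=\begin{pmatrix}\alpha^2&\alpha/2&\alpha/2\\ \alpha/2&1&-1/2\\ \alpha/2&-1/2&1\end{pmatrix}.$$
Place the core in one block and coordinate $0$ in another, and let $x$ vanish elsewhere. An $(N,2)$-sparse support contains at most two core coordinates. Hence
$$\delta_{N,2}\le\tfrac12+(1-\alpha^2)+\eta+\eta^2,\tag{4}$$
which meets the stated bound for suitable $\alpha$ and $\eta$.

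Only these two blocks carry a non-zero proxy. Since $s\ge2$ and $\sigma=1$, thresholding selects coordinate $0$ and a largest core coordinate. By (2), the first core coordinate selected is $3$.

If coordinate $3$ is selected, then $\zeta=(0,0,\alpha/2)$ and
$$G(\xi-\zeta)=\big(\tfrac34\alpha^2,\ \tfrac34\alpha,\ 0\big).$$
Coordinate $2$ beats coordinate $1$ for every $\mu_k$. The situation is symmetric if coordinate $2$ is selected. Thus the entry $x_1=1$ is never found. ∎

The identity acting on the coordinates that are not used above can be replaced by any matrix with sufficiently small HiRIP constants. This makes the instances underdetermined without changing the iterates.

**Observation 7.** *The condition $\delta_{3s,2\sigma}<1/\sqrt3$ of [3, Thm. 1] does not imply recovery.*

To see this, take $\alpha=0.99$ and $\eta=0.01$ in case (b). Then (4) gives $\delta_{3s,2\sigma}\le0.53$, yet HiHTP fails on noiseless data.

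The proof in Ref. [3] treats $\Omega\cup(\Omega^{k+1}\setminus\Omega)$, with $\Omega$ the signal support, as $(2s,\sigma)$-sparse. This set equals $\Omega\cup\Omega^{k+1}$ and may have $2\sigma$ elements in one block. That proof is valid with $\delta_{3s,3\sigma}$ in place of $\delta_{3s,2\sigma}$, and Theorem 1 improves the corrected statement. If only $\delta_{3s,2\sigma}$ is controlled, Theorem 2 and Proposition 3 apply, since $\delta^{(2)}\le\delta_{3s,2\sigma}$.

## V. General hierarchically sparse framework

Appendix A uses nothing about $\mathcal M$ except that thresholding maximizes $\|u_U\|$ over $U\in\mathcal M$. We therefore obtain the following.

**Theorem 8 (General support models).** *Let $\mathcal M$ be any non-empty family of subsets of $[d]$, and define $\delta^{(r)}$ with respect to $\mathcal M$. Replace $L_{s,\sigma}(u)$ in Algorithm 1 by any maximizer of $\|u_U\|$ over $U\in\mathcal M$. Then Theorems 1 and 2 and Proposition 3 hold for every $x$ supported in a member of $\mathcal M$.*

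In the tree model of Ref. [3], the coordinates are the leaves of a rooted tree. A support is $\mathbf s$-sparse if every vertex $v$ has at most $\mathbf s(v)$ children whose subtrees meet the support. An efficient recursive maximizer is given in that work.

A union of $r$ such supports is $r\mathbf s$-sparse. Hence either of the conditions
$$\delta_{3\mathbf s}<2-\sqrt2\quad(\mu_k=1),\qquad\qquad\delta_{2\mathbf s}<\tfrac12\quad(\mu_k=2/3)$$
guarantees recovery. The first improves the condition $\delta_{3\mathbf s}<1/\sqrt3$ that Ref. [3] proves for trees, which is not affected by Observation 7.

## VI. Conclusion

We have identified $2-\sqrt2$ as the exact threshold of HiHTP at order three, and $1/2$ as the exact threshold at order two when the step size may be chosen. The first is also the exact threshold of the ordinary HTP. It lies strictly below the guarantee for iterative hard thresholding [9], so the least-squares step has a provable worst-case cost.

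We have not decided what happens when a constant equals its threshold. For the unit step size at order two, the best constant valid for all $(s,\sigma)$ lies between $0.43$ and $1/2$, and its value remains open.

## Appendix A: Proofs of Theorems 1 and 2 and of Proposition 3

Fix $T\in\mathcal M$ with $\operatorname{supp}x\subset T$. For the $k$-th iteration write
$$S=\Omega^k,\qquad S'=\Omega^{k+1},\qquad z=x^k,\qquad f_k=\|y-Az\|^2,$$
$$g=A^*(y-Az),\qquad v=x-z,\qquad w=v-g,\qquad u=z+\mu_kg.$$
We use four elementary facts.

First, the normal equations give $g_S=0$, so $w_S=v_S$. For $k=0$ this is vacuous.

Second, $\|u_{S'}\|\ge\|u_T\|$ by the choice of $S'$. Equivalently,
$$\|u_{S'\setminus T}\|^2-\|u_{T\setminus S'}\|^2\ge0.\tag{5}$$

Third, $w=(\mathrm{Id}-A^*A)v-A^*e$. If $U\supset T\cup S$ and $\|\mathrm{Id}-A_U^*A_U\|\le\delta$, then
$$\|w_U\|\le\delta\|v\|+\sqrt{1+\delta}\,\|e\|.\tag{6}$$

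Fourth, for $a,b\in\mathbb C$ and $t>0$, minimizing over $b$ gives
$$|a-b|^2+t|b|^2\ge\frac t{1+t}|a|^2.\tag{7}$$

We also need the following descent estimate, cf. Refs. [2], [10].

**Lemma 9 (Descent).** *If $\beta\ge1+\delta^{(2)}$, then*
$$f_{k+1}-f_k\le\beta\|z_{S\setminus S'}\|^2-\beta^{-1}\|g_{S'\setminus S}\|^2 .$$

*Proof.* Let $h=\beta^{-1}g\rfloor_{S'\setminus S}-z\rfloor_{S\setminus S'}$. The vector $z+h$ is supported in $S'$, and $h$ is supported in $S\cup S'$. Hence
$$f_{k+1}\le\|y-A(z+h)\|^2\le f_k-2\operatorname{Re}\langle g,h\rangle+\beta\|h\|^2 .$$
Since $g_S=0$, we have $\langle g,h\rangle=\beta^{-1}\|g_{S'\setminus S}\|^2$. Moreover, $\|h\|^2=\beta^{-2}\|g_{S'\setminus S}\|^2+\|z_{S\setminus S'}\|^2$. Inserting both gives the claim. ∎

The next lemma converts a one-step inequality for a potential into an error bound.

**Lemma 10 (From the potential to the error).** *Let $r\in\{2,3\}$ and $\delta^{(r)}<\delta_*<1$. Let $\lambda>0$ and $q\ge0$, and put*
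$$\gamma=\delta_*-\delta^{(r)},\qquad\beta=1+\delta_*,\qquad K=2\lambda\beta+q,\qquad V_k=\lambda f_k+q\|x_{T\setminus\Omega^k}\|^2 .$$
*Assume that $K\ge\delta_*^2$. Assume also that for every $k$ there is a union $U\supset T\cup S$ of $r$ members of $\mathcal M$ such that*
$$V_{k+1}-V_k\le\|w_U\|^2-\delta_*^2\|v\|^2.\tag{8}$$
*Then, with $\rho^2=1-\delta_*\gamma/K$ and $C^2=K/(\lambda(1-\delta_*))$,*
$$\|x^k-x\|\le C\rho^k\|x\|+\Big(C\sqrt\beta+\frac{(1+\sqrt2)\,\delta_*}{\sqrt{1-\delta_*}}\Big)\frac{\|e\|}\gamma .$$

*Proof.* Write $\delta=\delta^{(r)}$. By (6) and the Cauchy–Schwarz inequality,
$$\|w_U\|^2\le(\delta+\gamma)\Big(\delta\|v\|^2+\frac\beta\gamma\|e\|^2\Big)=\delta_*\delta\|v\|^2+\frac{\delta_*\beta}\gamma\|e\|^2 .$$
Put $W_k=V_k-2\lambda\|e\|^2$. We have $f_k=\|Av+e\|^2\le2\beta\|v\|^2+2\|e\|^2$ and $\|x_{T\setminus S}\|\le\|v\|$. Hence $W_k\le K\|v\|^2$, and (8) gives
$$W_{k+1}\le W_k-\delta_*\gamma\|v\|^2+\frac{\delta_*\beta}\gamma\|e\|^2\le\rho^2W_k+\frac{\delta_*\beta}\gamma\|e\|^2 .$$
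Since $0\le\rho^2<1$ and $W_0\le K\|x\|^2$, iteration yields
$$W_k\le K\rho^{2k}\|x\|^2+K\beta\gamma^{-2}\|e\|^2 .$$
Finally, $f_k\le W_k/\lambda+2\|e\|^2$, so
$$\sqrt{1-\delta_*}\,\|v\|\le\sqrt{f_k}+\|e\|\le\sqrt{K/\lambda}\,\Big(\rho^k\|x\|+\frac{\sqrt\beta}\gamma\|e\|\Big)+(1+\sqrt2)\|e\| .$$
The claim follows because $1\le\delta_*/\gamma$. ∎

*Proof of Theorem 1.* Set
$$\delta_*=2-\sqrt2,\quad\beta=3-\sqrt2,\quad\kappa=1-\delta_*^2=4\sqrt2-5,\quad\lambda=\tfrac32\sqrt2-2,\quad q=13-9\sqrt2 .$$
These numbers are positive, and direct calculation gives
$$\kappa-\lambda\beta=\frac\kappa{\sqrt2},\qquad q=(\sqrt2-1)\kappa,\qquad\delta_*^2-q=\frac\lambda{\lambda+\beta}=5\sqrt2-7,\qquad\delta_*^2<\frac\kappa{1+\kappa}.\tag{9}$$
In the last relation, the two sides are $0.343\ldots$ and $0.396\ldots$.

We verify (8) with $U=T\cup S\cup S'$. Bound $f_{k+1}-f_k$ by Lemma 9, and add $\kappa$ times the non-negative quantity (5). This gives
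$$\begin{aligned}V_{k+1}-V_k+\delta_*^2\|v\|^2-\|w_U\|^2\le{}&\lambda\beta\|z_{S\setminus S'}\|^2-\frac\lambda\beta\|g_{S'\setminus S}\|^2+q\|x_{T\setminus S'}\|^2-q\|x_{T\setminus S}\|^2\\&+\kappa\|u_{S'\setminus T}\|^2-\kappa\|u_{T\setminus S'}\|^2+\delta_*^2\|v\|^2-\|w_U\|^2 .\end{aligned}$$
The right-hand side is a sum $\sum_{i\in U}\phi_i$ of contributions of single coordinates.

For $i\in S$ we have $g_i=0$, $u_i=z_i$ and $w_i=v_i=x_i-z_i$. For $i\notin S$ we have $z_i=0$, $u_i=g_i$, $v_i=x_i$ and $w_i=x_i-g_i$. For $i\notin T$ we have $x_i=0$. Using the first two relations in (9), the seven possible cases are as follows.

| | $i\in T$ | $i\in S$ | $i\in S'$ | $\phi_i$ |
|---|---|---|---|---|
| 1 | yes | yes | yes | $-\kappa\lvert v_i\rvert^2$ |
| 2 | yes | yes | no | $\kappa\big[(\sqrt2-1)\lvert x_i\rvert^2-\lvert x_i-z_i\rvert^2-\lvert z_i\rvert^2/\sqrt2\big]$ |
| 3 | yes | no | yes | $(\delta_*^2-q)\lvert x_i\rvert^2-\lvert x_i-g_i\rvert^2-(\lambda/\beta)\lvert g_i\rvert^2$ |
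| 4 | yes | no | no | $\delta_*^2\lvert x_i\rvert^2-\lvert x_i-g_i\rvert^2-\kappa\lvert g_i\rvert^2$ |
| 5 | no | yes | yes | $0$ |
| 6 | no | yes | no | $-\kappa\lvert z_i\rvert^2/\sqrt2$ |
| 7 | no | no | yes | $-(\lambda/\beta+\delta_*^2)\lvert g_i\rvert^2$ |

Rows 1, 5, 6 and 7 are clearly non-positive. The other three are non-positive by (7):

- In row 2, take $t=1/\sqrt2$, for which $t/(1+t)=\sqrt2-1$.
- In row 3, take $t=\lambda/\beta$ and use the third relation in (9).
- In row 4, take $t=\kappa$ and use the fourth relation in (9).

This proves (8). In Lemma 10 we now have $K=\kappa>\delta_*^2$, $\ \delta_*/K>7/8$ and $C<3.62$. The coefficient of $\|e\|/\gamma$ is less than $4.56+2.20<7$. ∎

*Proof of Theorem 2.* Set $\delta_*=\lambda=1/2$, $q=0$ and $\beta=3/2$, so that $\mu_k=1/\beta$ and $V_k=f_k/2$. The proxy $u$ equals $z$ on $S$ and $g/\beta$ outside $S$. For every index set $R$ we therefore have
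$$\|u_R\|^2=\|z\|^2-\|z_{S\setminus R}\|^2+\beta^{-2}\|g_{R\setminus S}\|^2 .$$
Lemma 9 thus reads $f_{k+1}-f_k\le\beta(\|z\|^2-\|u_{S'}\|^2)$. Since $\|u_{S'}\|\ge\|u_T\|$, we obtain
$$V_{k+1}-V_k\le\tfrac34\big(\|z\|^2-\|u_T\|^2\big)=\tfrac34\|z_{S\setminus T}\|^2-\tfrac13\|g_{T\setminus S}\|^2 .$$
On $S$ we have $w=v$, and on $S\setminus T$ we have $v=-z$. Hence
$$\tfrac34\|z_{S\setminus T}\|^2\le\|w_S\|^2-\tfrac14\|v_S\|^2 .$$
Inequality (7) with $t=1/3$, summed over $T\setminus S$, gives
$$-\tfrac13\|g_{T\setminus S}\|^2\le\|w_{T\setminus S}\|^2-\tfrac14\|v_{T\setminus S}\|^2 .$$
Adding these two bounds proves (8) with $U=T\cup S$. In Lemma 10 we have $K=3/2$, $\ \delta_*/K=1/3$ and $C=\sqrt6<3$. The coefficient of $\|e\|/\gamma$ is less than $3+1.71<5$. ∎

*Proof of Proposition 3.* Put $P=S'\setminus T$, $Q=T\setminus S'$ and $\nu=\sqrt{1+\delta}\,\|e\|$. For the unit step size, $u=x-w$. Thus (5) gives
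$$\|x_Q\|\le\|w_P\|+\|w_Q\| .$$
Split $v=v\rfloor_T+v\rfloor_{S\setminus T}$. Apply the isometry on $T\cup S'$ to the first part and on $S\cup S'$ to the second. Since $v=w$ on $S$, this yields
$$\|w_P\|\le\delta\|v\|+\delta\|w_{S\setminus T}\|+\nu .$$
The sets $Q$ and $S\setminus T$ are disjoint subsets of $T\cup S$. By the Cauchy–Schwarz inequality,
$$\|w_Q\|+\delta\|w_{S\setminus T}\|\le\sqrt{1+\delta^2}\,\|w_{T\cup S}\| .$$
Together with (6), we arrive at
$$\|x_Q\|\le\big(1+\sqrt{1+\delta^2}\big)\big(\delta\|v\|+\nu\big).\tag{10}$$

Now let $t=\|x-x^{k+1}\|$. The normal equations and (6), both at step $k+1$, bound the error on $S'$ by $\delta t+\nu$. Outside $S'$ the error is $x\rfloor_Q$. Therefore
$$t\le\psi(t)+\nu,\qquad\psi(t)=\sqrt{\delta^2t^2+\|x_Q\|^2}.$$
The function $\psi$ is $\delta$-Lipschitz and has the fixed point $t_0=\|x_Q\|/\sqrt{1-\delta^2}$. Hence $t\le t_0+\nu/(1-\delta)$. Inserting (10) gives
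$$\|x-x^{k+1}\|\le\rho\,\|x-x^k\|+\Big(\frac{1+\sqrt{1+\delta^2}}{\sqrt{1-\delta}}+\frac{\sqrt{1+\delta}}{1-\delta}\Big)\|e\| .$$
Both coefficients increase with $\delta$. At $\delta=0.43$ they are below $0.995$ and $4.87$, respectively. Summing the geometric series completes the proof. ∎
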